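\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\sR}{{}^*\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dir}{dir}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{Rigidity of Limits of Order Types in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order type of a finite subset of $\R^d$ records the orientations of its simplices. We show that, for every $d\ge2$, a probability measure that charges no hyperplane and whose support has packing dimension greater than~$1$ is determined, up to a projective transformation, by the order types of its random samples. The threshold~$1$ is optimal for every~$d$. This rigidity is stable: any sequence of point sets or measures whose order types converge to those of such a measure converges to the measure itself, after projective transformations. In the plane we also go below the threshold, with a criterion that holds for sets of arbitrarily small dimension. As a consequence, a self-similar set not contained in a line forces the rigidity of every measure whose support contains it if and only if it lies in no Lipschitz graph.
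\end{abstract}

\section{Introduction}

A convergent sequence of dense graphs is described by a graphon, which can be recovered, up to measure-preserving maps, from the densities of the finite graphs~\cite{BCL}. Goaoc, Hubard, de Joannis de Verclos, Sereni and Volec~\cite{GHJSV} developed a limit theory for order types, in which measures play the part of graphons. They found that uniqueness takes a geometric form there: for sufficiently spread planar measures, the only ambiguity is a projective transformation. In this article we ask how thin a measure can be, in any dimension, before this rigidity is lost.

\subsection{Order types and their limits}

\paragraph{Order types.}
A finite subset of $\R^d$ is in \emph{general position} if no $d+1$ of its points lie on a hyperplane. Two such sets have the same \emph{order type}~\cite{GP83} if some bijection between them preserves the orientation of every $(d+1)$-tuple. The \emph{density} in a set $P$ of an order type $\omega$ on $n$ points is the proportion of the $n$-element subsets of $P$ that have order type~$\omega$.

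\paragraph{Limits and measures.}
A sequence of sets in general position, with sizes tending to infinity, has \emph{limit} $\ell$ if the density of each $\omega$ tends to $\ell(\omega)$. Unless otherwise stated, a measure is a Borel probability measure. If a measure $\mu$ on $\R^d$ charges no hyperplane, we let $\ell_\mu(\omega)$ be the probability that $n$ independent points of law $\mu$ have order type $\omega$. We view $\R^d$ inside the projective space $\Pj^d$, which carries the angular distance. We call $\mu$ \emph{rigid} if for every measure $\nu$ with $\ell_\nu=\ell_\mu$ there is a projective transformation $f$ such that $f_*\nu=\mu$.

\subsection{Problems and results}

The main theorem of~\cite{GHJSV} states that two planar measures with the same limit are projectively equivalent, provided that both supports are compact and have non-empty interior. De Joannis de Verclos~\cite{dJ,GHJSV} conjectured that a planar measure is rigid as soon as its support has Hausdorff dimension greater than~$1$.

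\paragraph{Rigidity above dimension one.}
Orientations in $\R^d$ are defined by hyperplanes, so one might expect the threshold to be $d-1$. It turns out to be~$1$ for every~$d$. Moreover, the Hausdorff dimension $\dim_H$ can be replaced by the packing dimension~$\dim_P$, and the conclusion is stable.

\begin{theorem}\label{t:main}
Let $d\ge2$ and let $\mu$ be a measure on $\R^d$ that charges no hyperplane and satisfies $\dim_P\supp\mu>1$.
\begin{enumerate}
\item[(i)] The measure $\mu$ is rigid.
\item[(ii)] Let $(\nu_k)$ be either a sequence of measures that charge no hyperplane with $\ell_{\nu_k}\to\ell_\mu$ pointwise, or the uniform measures on a sequence of finite sets with limit $\ell_\mu$. Then there are projective transformations $f_k$ such that $(f_k)_*\nu_k$ converges weakly to~$\mu$.
\end{enumerate}
\end{theorem}

\noindent
The threshold is optimal for every $d$, since all atomless measures on the moment curve $t\mapsto(t,\dots,t^d)$ have the same limit. As $\dim_P\ge\dim_H$, the case $d=2$ of~(i) contains the conjecture. It also covers supports of Hausdorff dimension~$0$, which may have full packing dimension.

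\paragraph{Finite point sets.}
We derive Theorem~\ref{t:main} from a statement that involves no measure.

\begin{theorem}\label{t:finite}
Let $d\ge2$ and let $K\subseteq\Pj^d$ be a closed set with $\dim_PK>1$ that is not covered by finitely many hyperplanes. Let $P_k,P'_k\subset\R^d$ be finite sets in general position, with orientation-preserving bijections $p\mapsto p'$ from $P_k$ to $P'_k$. Assume that $\dist(\xi,P_k)\to0$ for every $\xi\in K$. Then there are projective transformations $f_k$ such that
\begin{equation}\label{e:close}
\max_{p\in P_k}\dist\bigl(f_k(p'),p\bigr)\longrightarrow0 .
\end{equation}
\end{theorem}

\noindent
The closest earlier results concern particular configurations. Ne\v set\v ril and Valtr~\cite{NV} and B\'ar\'any, P\'or and Valtr~\cite{BPV} studied the approximate projective rigidity of the square grid. Goaoc and Padrol~\cite{GP25} showed that any configuration in $\R^d$ can be pinned down approximately by adding carefully chosen points. In Theorem~\ref{t:finite} the sets $P_k$ are arbitrary approximations of~$K$; unlike~\cite{BPV,GP25}, we obtain no rate of convergence.

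\paragraph{Rigidity below dimension one.}
The examples of~\cite{GHJSV} show that planar measures of every dimension up to~$1$ can fail to be rigid. Small dimension, however, is not in itself an obstacle. Call a non-empty closed set $E\subseteq\R^2$ \emph{omnidirectional} if for every $\eps>0$ there is $\lambda>0$ with the following property: for every $x\in E$, every $r\in(0,1]$ and every unit vector $e$, there are $a,b\in E$ within distance $r$ of $x$ such that $|b-a|\ge\lambda r$ and the angle between $b-a$ and $e$ is at most~$\eps$.

\begin{theorem}\label{t:omni}
A measure on $\R^2$ that charges no line and whose support contains an omnidirectional set is rigid.
\end{theorem}

\noindent
For self-similar sets this criterion is exact. Here a self-similar set is the attractor of finitely many contracting similarities, with no separation condition, and Lipschitz graphs may be rotated.

\begin{coro}\label{c:ss}
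Let $E\subset\R^2$ be a self-similar set not contained in a line. The following are equivalent:
\begin{enumerate}
\item[(a)] every measure that charges no line and whose support contains $E$ is rigid;
\item[(b)] $E$ is not contained in a Lipschitz graph.
\end{enumerate}
\end{coro}

\noindent
Condition~(b) holds for the four-corner Cantor set, which has dimension~$1$. It also holds whenever one of the similarities rotates by an irrational multiple of $\pi$, which gives rigid measures of arbitrarily small dimension.

We do not obtain a characterization of all rigid measures. In particular, we have not been able to decide whether the support of a non-rigid measure must be countably $1$-rectifiable. A set of dimension~$1$ that is flat at all small scales, but whose direction keeps turning, escapes both of our criteria.

\paragraph{Methods.}
Both criteria are proved by showing that the order type determines the view from three points. Above dimension one, we stretch a thin strip around a typical line until the set looks like a family of parallel lines. That family is handled by a functional equation, in the tradition of web geometry~\cite{BB}. We rely on Marstrand's theorems~\cite{Mar} and on Furstenberg's construction of microsets~\cite{Fur}. For $d\ge3$ only, we also use a radial projection theorem of Ren~\cite{Ren}, which extends work of Orponen, Shmerkin and Wang~\cite{OSW}. Below dimension one, we show that the constraints pass from a set to the difference set of one of its blow-ups, and we iterate. That repeated sums of a non-flat fractal fill an open set was shown by Feng and Wu~\cite{FW}; we need only an elementary approximate form of this phenomenon.

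\section{Pairs of realizations}

Two realizations of a large order type may degenerate at unrelated rates. To avoid tracking these rates we work in an ultrapower $\sR$ of $\R$; see~\cite{Gol} for background. \emph{Internal} objects are sequences of ordinary objects modulo a fixed non-principal ultrafilter, and \emph{hyperfinite} sets come from sequences of finite sets. We write $o(1)$ for an infinitesimal, $x\approx y$ if $x$ and $y$ are infinitely close, and $\st x$ for the standard part of a finite~$x$. A number is \emph{appreciable} if it is finite and not infinitesimal.

The \emph{shadow} $\sh X$ of an internal subset of $\sR^d$ or ${}^*\Pj^d$ is the set of standard parts of its (finite) points. It is closed. We often use two consequences of overspill. If $T\subseteq\sh X$ is compact, then for some infinitesimal $\eta>0$ every point of ${}^*T$ is within $\eta$ of~$X$. And if $r_j$ are positive reals tending to $0$, then $\eta/r_j\approx0$ for some infinite index~$j$.

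\subsection{Tight pairs and contractions}

A \emph{pair} in dimension $d$ is a hyperfinite set $X\subset\sR^{d+1}$ with an internal map $x\mapsto x'\in\sR^{d+1}$ such that the products
\[\det(x_0,\dots,x_d)\det(x'_0,\dots,x'_d),\qquad x_0,\dots,x_d\in X\text{ distinct},\]
are non-zero and all have the same sign. Its shadow is that of the set of points $[x]\in{}^*\Pj^d$. The pair is \emph{tight} if there is an invertible matrix $M$ over $\sR$ such that $[Mx']\approx[x]$ for every $x\in X$.

We still have a pair if we multiply $x$ and $x'$ by scalars of the same sign, or apply an invertible matrix to all the $x$ or to all the $x'$. Tightness is unaffected, provided that a matrix applied to the vectors $x$ is \emph{bounded}, meaning that it and its inverse have finite entries. Unbounded matrices will serve to zoom in.

\paragraph{Affine form.}
Fix an affine chart of $\Pj^d$. After an infinitesimal rotation and a rescaling of the vectors, every $x$ has last coordinate~$1$, so $0$ is not in the convex hull of $X$. By Carath\'eodory's theorem and Cramer's rule, this property depends only on signs of determinants. Hence the vectors $x'$ lie in an open half-space, and we can normalize their last coordinates too. We may thus regard $X$ and $X'$ as subsets of $\sR^d$ with the same orientations. We then say that the pair is in \emph{affine form}.

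\paragraph{Contractions.}
For $t\in X$, the \emph{contraction} $X/t$ is the pair in dimension $d-1$ obtained by projecting each $x\ne t$ orthogonally to $t^\perp$, and $x'$ to $t'^\perp$. In affine form, if $t$ is finite, it is up to a bounded matrix the pair formed by the vectors $x-t$ and $x'-t'$.

\begin{lemma}\label{l:line}
Let $X$ be a pair in dimension $1$ and let $M$ be invertible. If $[Mx']\approx[x]$ for a family of elements whose standard parts are dense in $\Pj^1$, then $X$ is tight.
\end{lemma}
\begin{proof}
Suppose that $\st[Mx']\ne\st[x]$. We can choose $a,b,c$ in the family such that, after taking standard parts, $\{a,b\}$ separates $c$ from $x$ but not from $Mx'$. This is impossible, because separation is read from the sign of a cross-ratio, which is the same on both sides of a pair.
\end{proof}

\begin{lemma}\label{l:glue}
Let $X$ be a pair in dimension $d\ge2$ whose shadow is not covered by finitely many hyperplanes. If $X/t_1$, $X/t_2$ and $X/t_3$ are tight and the points $\st[t_i]$ are not collinear, then $X$ is tight.
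\end{lemma}
\begin{proof}
Extend $t_1,t_2,t_3$ to $d+2$ elements of $X$ whose standard parts form a projective frame. Choose coordinates on both sides in which these elements form the standard frame, with $t_i$ the $i$th coordinate point. On the side of $X$ this change of coordinates is bounded.

Contracting $t_i$ now deletes the $i$th coordinate. A projective map witnessing the tightness of $X/t_i$ moves the standard frame of $\Pj^{d-1}$ infinitesimally, so it is infinitely close to the identity. Thus, for $x\ne t_i$, the vectors $x$ and $x'$ define infinitely close points once their $i$th coordinates are deleted.

Given $x\in X$, let $x_j$ be a coordinate of largest absolute value. For each $m\ne j$ we can pick $i\in\{1,2,3\}\setminus\{j,m\}$, and we obtain $x'_m/x'_j\approx x_m/x_j$. Hence $[x']\approx[x]$.
\end{proof}

\subsection{From measures to point sets}

\begin{lemma}\label{l:sample}
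Let $\mu$ be any measure that charges no hyperplane and let $(\nu_k)$ be as in Theorem~\ref{t:main}(ii). There are finite sets $P_k,P'_k$ in general position and orientation-preserving bijections $p\mapsto p'$ with the following properties.
\begin{enumerate}
\item[(a)] The uniform measure on $P_k$ converges weakly to $\mu$. If all $\nu_k$ equal $\nu$, then the uniform measure on $P'_k$ converges weakly to $\nu$.
\item[(b)] If~\eqref{e:close} holds along a subsequence, then $(f_k)_*\nu_k\to\mu$ along that subsequence. If moreover all $\nu_k$ equal $\nu$, then $f_*\nu=\mu$ for some projective transformation $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
By exchangeability, the law of the order type of an independent sample determines the joint law of the orientations of its labelled tuples. So if $n_k\to\infty$ slowly enough, samples of size $n_k$ from $\mu$ and from $\nu_k$ can be coupled so that, with probability tending to $1$, they are in general position and have the same orientations.

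The projective images of open orthants of $\R^d$ form a class of finite VC-dimension. By the Vapnik--Chervonenkis theorem~\cite{VC}, we can choose outcomes $P_k,P'_k$ of the coupling whose uniform measures approximate $\mu$ and $\nu_k$ uniformly on this class, with an error tending to $0$. This gives~(a).

If~\eqref{e:close} holds, the uniform measure on $f_k(P'_k)$ converges to $\mu$. As the class is projectively invariant, $(f_k)_*\nu_k(O)\to\mu(O)$ for every orthant $O$, which implies weak convergence.

Finally, let $\nu_k=\nu$. Represent $f_k$ by matrices of norm $1$, and let $M\neq0$ be a limit point of these. The kernel of $M$ is $\nu$-negligible, so along a subsequence $f_k$ converges $\nu$-almost everywhere to the map $f$ induced by $M$. Thus $f_*\nu=\mu$. Since $\mu$ charges no hyperplane, $M$ is invertible.
\end{proof}

\noindent
Theorem~\ref{t:main} follows from Lemma~\ref{l:sample} and Theorem~\ref{t:finite}, with $K$ the closure of $\supp\mu$ in~$\Pj^d$.

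\section{Rigidity above dimension one}

In this section we prove Theorem~\ref{t:finite}. We treat in turn families of parallel lines, planar sets of Hausdorff dimension greater than $1$, and the general case.

\subsection{Parallel lines}

We start with a version of Pexider's equation in which only strict inequalities are available. Given functions $y\colon\mathcal T\to\R$ and $g\colon\mathcal T\to\sR$ on a set $\mathcal T$, we say that $g$ is \emph{increasing in} $y$ if $y(\tau)<y(\sigma)$ implies $g(\tau)<g(\sigma)$. It is \emph{monotone in} $y$ if $g$ or $-g$ is increasing in~$y$.

\begin{lemma}\label{l:pex}
Let $(y_1,y_2,y_3)$ map $\mathcal T$ onto the plane $y_1+y_2+y_3=0$ of $\R^3$. Suppose that $g_i$ is monotone in $y_i$ for each $i$, and that $g_1+g_2+g_3=0$. Then there are $b,c\in\sR$ with $c\ne0$ such that $g_1(\tau)=b+c\,(y_1(\tau)+o(1))$ for every $\tau\in\mathcal T$.
\end{lemma}
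\begin{proof}
The three functions are monotone in the same sense, as otherwise we could increase them all at once. We may assume that they are increasing. Let $s_m=y_1(\tau_m)$ for $m=1,\dots,4$. We claim that
\begin{equation}\label{e:four}
s_1+s_4<s_2+s_3\quad\Longrightarrow\quad g_1(\tau_1)+g_1(\tau_4)<g_1(\tau_2)+g_1(\tau_3).
\end{equation}
Put $8\eps=s_2+s_3-s_1-s_4$, and choose $\sigma_1,\dots,\sigma_4\in\mathcal T$ with the following values:
\[\begin{array}{c|ccc}
&y_1&y_2&y_3\\\hline
\sigma_1&s_1+\eps&\eps&-s_1-2\eps\\
\sigma_2&s_2-\eps&0&-s_2+\eps\\
\sigma_3&s_3-\eps&s_1-s_3+4\eps&-s_1-3\eps\\
\sigma_4&s_4+\eps&s_1-s_3+5\eps&-s_2+2\eps
\end{array}\]
For $i=2$ and $i=3$, monotonicity gives $g_i(\sigma_1)+g_i(\sigma_4)>g_i(\sigma_2)+g_i(\sigma_3)$. The reverse inequality therefore holds for $i=1$. Comparing each $\sigma_m$ with $\tau_m$ yields~\eqref{e:four}.

For each real $s$, let $G(s)$ be the value of $g_1$ at some element with $y_1=s$. Put $b=G(0)$ and $c=G(1)-G(0)>0$. By~\eqref{e:four}, a longer interval always carries a larger increment of $G$. Cut an interval of length $L$ into $m$ equal parts, and $[0,1]$ into $n$ equal parts. We see that the increment of $G$ on the former exceeds $cm/n$ if $L>m/n$, and is less than $cm/n$ if $L<m/n$. Hence $G(s)=b+c(s+o(1))$. The statement follows, since $G(s-\eps)<g_1(\tau)<G(s+\eps)$ for $s=y_1(\tau)$ and every real $\eps>0$.
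\end{proof}

\begin{lemma}\label{l:par}
Let $X$ be a planar pair in affine form whose shadow contains $A\times\R$, where $A\subseteq\R$ is uncountable. Then $X/q$ is tight for every finite $q\in X$.
\end{lemma}
\begin{proof}
All but countably many points of $A$ are limits of points of $A$ from both sides. Choose four such points $\alpha_1,\dots,\alpha_4$, different from the abscissa of $\st q$. For each $i$, take two points of $X$ with standard parts $(\alpha_i,0)$ and $(\alpha_i,1)$, and let $\Lambda_i$ be the line through their images. Then:
\begin{itemize}
\item[($*$)] $\Lambda_i$ strictly separates the images of the finite points of $X$ whose standard abscissa is less than $\alpha_i$ from the images of those whose standard abscissa is greater.
\end{itemize}
As $X$ is hyperfinite, we can perturb these lines, keeping~($*$), so that their affine equations $\lambda_1,\dots,\lambda_4$ are three by three linearly independent.

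A \emph{transversal} $\tau$ is a line through two finite points of $X$ with different standard abscissas, oriented from left to right. Its shadow is the graph of an affine function $h_\tau$, and every affine function occurs. Let $\tau'$ be the oriented line through the two images.

\medskip\noindent\emph{Crossing points.}
Fix $i$, finitely many transversals, and a real $y$ different from their heights $h_\tau(\alpha_i)$. Take $\alpha^-<\alpha_i<\alpha^+$ in $A$, and $p_\pm\in X$ with standard parts $(\alpha^\pm,y)$. By~($*$), the segment $p'_-p'_+$ meets $\Lambda_i$ in a point $w$, which we call a \emph{marker of height} $y$. If $\alpha^\pm$ are close enough to $\alpha_i$, then convexity gives two properties. First, $w$ is to the left of $\tau'$ if $y>h_\tau(\alpha_i)$ and to its right otherwise. Second, for $j\ne i$, the side of $\Lambda_j$ that contains $w$ is determined by the sign of $\alpha_i-\alpha_j$. In particular, all markers lie in one component $I_i$ of $\Lambda_i\setminus\bigcup_{j\ne i}\Lambda_j$.

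Using a low and a high marker, we see that every $\tau'$ crosses $\Lambda_i$ at a point $z_i(\tau)\in I_i$, and that any two of these lines cross it in the same direction. If two transversals have different heights at $\alpha_i$, a marker of intermediate height shows in which order the crossing points come. Thus the position of $z_i(\tau)$ along $\Lambda_i$ is monotone in $h_\tau(\alpha_i)$.

\medskip\noindent\emph{The functional equation.}
Let $j\neq k$ be in $\{2,3,4\}$. The points $z_1,z_j,z_k$ are collinear, so Menelaus' theorem gives
\[\log\Bigl|\frac{\lambda_j}{\lambda_k}(z_1)\Bigr|+\log\Bigl|\frac{\lambda_k}{\lambda_1}(z_j)\Bigr|+\log\Bigl|\frac{\lambda_1}{\lambda_j}(z_k)\Bigr|=0 .\]
The three terms are strictly monotone functions on $I_1$, $I_j$ and $I_k$ respectively. The heights of a transversal at $\alpha_1,\alpha_j,\alpha_k$ are subject to a single linear relation, with non-zero coefficients. Writing $y=h_\tau(\alpha_1)$, Lemma~\ref{l:pex} therefore gives
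\begin{equation}\label{e:log}
\log\bigl|(\lambda_j/\lambda_k)(z_1(\tau))\bigr|=b_{jk}+c_{jk}\,(y+o(1)),\qquad c_{jk}\ne0 .
\end{equation}

On $I_1$, the functions $|\lambda_2|,|\lambda_3|,|\lambda_4|$ are affine, positive and pairwise non-proportional. After renumbering and rescaling them we have $|\lambda_4|=|\lambda_2|+|\lambda_3|$ there. Fix a transversal $\tau_0$ with $y=0$. Exchanging the indices $2$ and $3$ if needed, we assume that $|\lambda_2|\le|\lambda_3|$ at $z_1(\tau_0)$.

Consider~\eqref{e:log} for $(j,k)=(4,3)$, and write $b,c$ for the constants. The left side is positive for all real $y$, so $b/|c|$ is positive and infinite. It is at most $\log2$ at $\tau_0$, so $b$ is finite. Hence $c$ is infinitesimal. Exponentiating, we obtain
\[\frac1c\Bigl(e^{-b}\bigl|(\lambda_4/\lambda_3)(z_1(\tau))\bigr|-1\Bigr)\approx h_\tau(\alpha_1).\]
The sign of $\lambda_4/\lambda_3$ is constant on $I_1$, so the left side is a projective coordinate of $z_1(\tau)$ on~$\Lambda_1$.

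Now restrict to the transversals through $q$. As $q'\notin\Lambda_1$, the left side is a projective coordinate of $\tau'$ in the pencil at $q'$. The right side is a projective coordinate in the pencil at $\st q$, and takes every real value. Lemma~\ref{l:line} shows that $X/q$ is tight.
\end{proof}

\subsection{Planar sets of Hausdorff dimension greater than one}

We use the following classical facts, see~\cite{Mar} and~\cite[Chapters~6 and 8--10]{Mat}. If $0<s<\dim_HT$ and $T$ is compact, then $T$ has a compact subset on which the Hausdorff measure $\mathcal H^s$ restricts to a finite non-zero measure $\sigma$ with $\sigma(B(x,r))\le Cr^s$ for all $x$ and $r$. At $\sigma$-almost every $x$ we have $\limsup_{r\to0}r^{-s}\sigma(B(x,r))>0$. If $T\subset\R^2$ and $s>1$, Marstrand's theorems add that almost every orthogonal projection of $\sigma$ is absolutely continuous, and that for $\sigma$-almost every $x$, almost every line through $x$ meets that subset in a set of dimension $s-1$.

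\begin{proposition}\label{p:plane}
Let $X$ be a planar pair in affine form whose shadow contains a compact set $T\subset\R^2$ with $\dim_HT>1$. Then $X/t$ is tight for some finite $t\in X$.
\end{proposition}
\begin{proof}
Fix $s\in(1,\dim_HT)$ and $\sigma$ as above. Given a line $L$, take orthonormal coordinates in which $L=\R\times\{0\}$, and write $L\cap T=A\times\{0\}$. Call $L$ \emph{good} if $A$ is uncountable and, for every open interval $J$ that meets $A$, the point $0$ is a Lebesgue density point of
\[T_J=\{y: (J\times\{y\})\cap T\ne\emptyset\}.\]
In each direction, almost every line satisfies the second condition, by the density theorem applied to countably many intervals $J$. By Marstrand's theorems and Fubini's theorem, almost every line through $\sigma$-almost every point is good.

Choose such a point $\xi$ for which moreover $\sigma(B(\xi,r_j))\ge cr_j^s$ for some $c>0$ and some $r_j\to0$. The part of $B(\xi,r_j)$ within $\eps r_j$ of a line has mass $O(\eps^{s-1}r_j^s)$. So there are $c'>0$ and $a_j,b_j\in T\cap B(\xi,r_j)$ such that the triangle $\xi a_jb_j$ has area at least $c'r_j^2$.

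Let $\eta$ be an infinitesimal such that all points of ${}^*T$ are within $\eta$ of $X$. Fix an infinite $j$ with $\eta/r_j\approx0$, and put $\delta=r_j$. Let $t,a,b\in X$ be within $\eta$ of $\xi,a_j,b_j$. The vectors $(a-t)/\delta$ and $(b-t)/\delta$ are finite, and their standard parts $u,v$ are linearly independent.

\medskip\noindent\emph{Stretching a strip.}
Let $\mathcal L$ be the set of good lines through $\xi$ that are parallel to none of $u$, $v$ and $u-v$. For each $L\in\mathcal L$, choose $q=q_L\in X$ within $\eta$ of a point of $L\cap T\setminus\{\xi\}$. In the coordinates attached to $L$, apply the map $(x,y)\mapsto(x,y/\delta)$ to $X$. The point $q$ stays finite. If $J$ meets $A$, then the density condition implies that ${}^*T_J$ meets $(\delta(y-\eps),\delta(y+\eps))$ for all real $y$ and $\eps>0$. As $\eta/\delta\approx0$, the shadow of the stretched pair contains $A\times\R$. By Lemma~\ref{l:par}, its contraction at $q$ is tight.

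After stretching, the lines $qt$, $qa$ and $qb$ have finite slopes with distinct standard parts. If $p\in X$ is finite and $\st p\notin L$, the line $qp$ has infinite slope. Tightness implies that cross-ratios of these lines are preserved up to an infinitesimal. Write $\br{xyz}=\det(y-x,z-x)$. For two such points $p$ and $\tilde p$ we obtain
\begin{align}
\frac{\br{q't'a'}}{\br{q't'b'}}\cdot\frac{\br{q'p'b'}}{\br{q'p'a'}}
&\approx\frac{\br{qta}}{\br{qtb}}\cdot\frac{\br{qpb}}{\br{qpa}}\approx\frac{\br{qta}}{\br{qtb}},\label{e:cr1}\\
\frac{\br{q'\tilde p'a'}}{\br{q'\tilde p'b'}}\cdot\frac{\br{q'p'b'}}{\br{q'p'a'}}&\approx1.\label{e:cr2}
\end{align}

\medskip\noindent\emph{Comparing the strips.}
Fix two lines of $\mathcal L$, with points $q_0$ and $q_1$, and set $\kappa=\br{q_0'q_1'a'}/\br{q_0'q_1'b'}$. Let $q$ be the point of any other line $L\in\mathcal L$. Equation~\eqref{e:cr2} at $q_0$, with $\tilde p=q$ and $p=q_1$, gives
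\[\br{q_0'q'a'}/\br{q_0'q'b'}=\kappa\,(1+o(1)).\]
Equation~\eqref{e:cr1} at $q$, with $p=q_0$, then gives
\[\frac1\kappa\,\frac{\br{q't'a'}}{\br{q't'b'}}\approx\frac{\br{qta}}{\br{qtb}}\approx\frac{\det(e,u)}{\det(e,v)},\]
where $e$ is a direction vector of $L$. The left side is a fixed projective coordinate of the line $t'q'$ in the pencil at $t'$. The right side is a fixed projective coordinate of $L$ in the pencil at $\xi$. The lines of $\mathcal L$ are dense in that pencil, so $X/t$ is tight by Lemma~\ref{l:line}.
\end{proof}

\subsection{Thick points}

Let $K\subseteq\Pj^d$ be closed. We call $\xi\in K$ \emph{thick} if, in an affine chart containing $\xi$, there are $x_j\to\xi$, positive $r_j\to0$ and a compact set $T\subset\R^d$ with $\dim_HT>1$ such that
\[\dist\bigl(z,(K-x_j)/r_j\bigr)\to0\qquad\text{for every }z\in T.\]
We call $T$ a \emph{tangent set} at $\xi$. Suppose that $F$ is smooth near $\xi$ and that $DF(\xi)$ is injective on the affine hull of $T$. Then $F(\xi)$ is thick, with tangent set $DF(\xi)T$, in any closed set that contains the image of a neighborhood of $\xi$ in $K$. In particular the choice of chart does not matter.

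The next proof is Furstenberg's microset argument~\cite{Fur}.

\begin{lemma}\label{l:thick}
If $\dim_PK>1$, then $K$ has infinitely many thick points with no three collinear.
\end{lemma}
\begin{proof}
It suffices to find a thick point outside any given finite union of lines. Fix $1<s<s'<\dim_PK$. Packing dimension is countably stable, so there is $\xi\in K$ outside these lines all of whose neighborhoods in $K$ have packing dimension, and hence upper box dimension, greater than $s'$. Given $j$, we can thus find a dyadic cube $Q_0$ of side $2^{-j}$, whose closure contains $\xi$, such that for arbitrarily large $m$ the set $K$ meets at least $2^{s'm}$ of the cubes $m$ generations below $Q_0$. Pick a point of $K$ in each of them, and consider the uniform measure on these points.

We claim that, for $m$ large, there is a dyadic cube $Q\subseteq Q_0$ of positive mass in which, for all $1\le i\le j$, every cube $i$ generations below $Q$ has relative mass at most $2^{-si}$. Otherwise we could descend from $Q_0$, by at most $j$ generations at a time, to a cube that lies at least $m$ generations below $Q_0$ and has mass at least $2^{-s(m+j)}$. But such a cube has mass at most $2^{-s'm}$.

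Restrict the measure to $Q$, normalize it, and rescale $Q$ to the unit cube. As $j\to\infty$, a subsequence converges weakly to a measure that gives mass $O(r^s)$ to every ball of radius $r$. Its support has Hausdorff dimension at least $s$, and is a tangent set at $\xi$.
\end{proof}

\subsection{Induction on the dimension}

Let $\pi_z(x)$ denote the direction of $x-z$. Ren~\cite[Theorem~1.1]{Ren} proved that if $Y,Z\subset\R^d$ are Borel sets of Hausdorff dimension at most $k$, and $Z$ is not contained in a $k$-plane, then
\[\sup_{z\in Z}\dim_H\pi_z(Y\setminus\{z\})\ge\min(\dim_HY,\dim_HZ).\]
We use this with $k=2$ and $Y=Z$.

\begin{proposition}\label{p:ind}
Let $X$ be a pair in dimension $d\ge2$. Suppose that its shadow $K$ is not covered by finitely many hyperplanes, and has $2d-1$ thick points with no three collinear. Then $X$ is tight.
\end{proposition}
\begin{proof}
Let $\xi$ be one of the thick points, with $x_j$, $r_j$ and $T$ as in the definition. Put the pair in affine form in the corresponding chart. For a suitable infinite $j$, every point of ${}^*K$ near $\xi$ is within $o(r_j)$ of $X$. The homothety $g(x)=(x-x_j)/r_j$ then satisfies $\sh(gX)\supseteq T$. If $t\in X$ and $gt$ is finite, then $t\approx\xi$. Moreover $X/t$ and $gX/gt$ can be identified, because $g$ preserves directions.

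If $d=2$, Proposition~\ref{p:plane} applied to $gX$ gives $t\approx\xi$ such that $X/t$ is tight. We do this at the three thick points and apply Lemma~\ref{l:glue}.

Let $d\ge3$, and assume the statement in dimension $d-1$. Passing to subsets, we may suppose that the chosen tangent sets have dimension at most $2$. Call $\xi$ \emph{flat} if its tangent set lies in a $2$-plane.

Suppose that $\xi$ is not flat. By Ren's theorem, $\dim_H\pi_z(T\setminus\{z\})>1$ for some $z\in T$. Choose $t\in X$ with $gt\approx z$. The shadow of $X/t$ contains $\pi_z(T\setminus\{z\})$, so it has enough thick points by Lemma~\ref{l:thick}. It also contains the projection of $K\setminus\{\xi\}$ from $\xi$, so it is not covered by finitely many hyperplanes. By induction $X/t$ is tight. If three of our points are not flat, Lemma~\ref{l:glue} concludes the proof.

Otherwise, $2d-3$ of the points are flat. For each of them, consider the projective $2$-plane through it that is parallel to its tangent set. Consider also the $2$-planes spanned by three of them. Let $t\in X$ be such that $\st[t]$ lies on none of these finitely many planes. The projection from $\st[t]$ is smooth near each flat point, and its differential there is injective on the plane of the tangent set. So the flat points project to $2(d-1)-1$ thick points of the shadow of $X/t$, with no three collinear. As before, that shadow is not covered by finitely many hyperplanes, so $X/t$ is tight by induction. The hypothesis on $K$ lets us choose three such elements $t$ with non-collinear standard parts, and Lemma~\ref{l:glue} applies again.
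\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
If the statement fails, then along a subsequence the maximum in~\eqref{e:close} exceeds some real $\eps>0$ for every choice of $f_k$. This subsequence defines a pair that is not tight and whose shadow contains $K$. This contradicts Lemma~\ref{l:thick} and Proposition~\ref{p:ind}.
\end{proof}

\section{Rigidity below dimension one}

We now prove Theorem~\ref{t:omni}. Let $E\subseteq\supp\mu$ be omnidirectional and let $\ell_\nu=\ell_\mu$. Lemma~\ref{l:sample} with $\nu_k=\nu$ defines a planar pair $X$ in affine form, whose shadow contains $\supp\mu$. By part~(b) of that lemma, it suffices to show that $X$ is tight.

We write $v\wedge w=\det(v,w)$ and $\dir w=w/|w|$. The following consequence of the definition will be used twice.
\begin{itemize}
\item[(B)] If $T$ is omnidirectional and the directions of the chords of $S\subseteq T$ are not dense in the circle, then $S$ is nowhere dense in $T$.
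\end{itemize}
For an open arc $I$, the set of points of $E$ that see no other point of $E$ in a direction of $I$ has no chord with direction in $I$. By~(B) and Baire's theorem, the points $\xi\in E$ that see $E$ in a dense set of directions are dense in $E$. Three of them are not collinear. We fix one such $\xi$, and $t\in X$ with $t\approx\xi$. By Lemma~\ref{l:glue}, it remains to prove that $X/t$ is tight.

\subsection{The direction map}

The point $\xi$ is interior to a triangle with vertices in $\supp\mu$. A small disc around each vertex contains an appreciable proportion of $X$, and hence, by Lemma~\ref{l:sample}(a), a point whose image is finite. So $t'$ lies in a triangle with finite vertices, and $\xi'=\st t'$ exists.

Let $H(\theta)$ be the $\mu$-mass swept by a line that turns about $\xi$ from angle $0$ to angle $\theta$, so that $H(\theta+\pi)=H(\theta)+1$. Define $H'$ in the same way from $\nu$ and $\xi'$. Both functions are continuous and non-decreasing, and $H$ is strictly increasing by the choice of $\xi$.

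The vectors $\pm(x-t)$ and the vectors $\pm(x'-t')$ come in the same cyclic order. Counting the vectors between two given ones, we find a real constant $c$ such that corresponding angles $\theta,\theta'$ satisfy $H(\theta)\approx H'(\theta')+c$ modulo~$2$. Let $\psi$ be the map of the unit circle induced by $H^{-1}\circ(H'+c)$, and write $\psi(w')$ for $\psi(\dir w')$. This map is continuous, odd, weakly monotone and of degree one. It satisfies
\begin{equation}\label{e:pencil}
\psi(x'-t')\approx\dir(x-t)\qquad\text{for all }x\in X\setminus\{t\}.
\end{equation}
Our goal is to show that $\psi$ is induced by a linear map. For now we record that, for non-zero vectors,
\begin{equation}\label{e:mono}
\psi(v')\wedge\psi(w')>0\quad\Longrightarrow\quad v'\wedge w'>0 .
\end{equation}
This yields a criterion for identifying values of $\psi$.
\begin{itemize}
\item[(C)] Let $w,w'\ne0$. Suppose that for a dense set of unit vectors $e$ in the half-circle $e\wedge w>0$ there is $e'$ with $\psi(e')=e$ and $e'\wedge w'\ge0$. Then $\psi(w')=\dir w$.
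\end{itemize}
Indeed, \eqref{e:mono} gives $e\wedge\psi(w')\ge0$ on that whole half-circle.

\begin{lemma}\label{l:chords}
If $a,b\in X$ are distinct and $a\approx b\approx\xi$, then $\psi(b'-a')\approx\dir(b-a)$.
\end{lemma}
\begin{proof}
Let $w=\st\dir(b-a)$ and $w'=\st\dir(b'-a')$. Let $I$ be a short closed arc inside the half-circle $e\wedge w>0$. Choose finite $p,q\in X$, with standard parts different from $\xi$, such that the directions of $\st p-\xi$ and $\xi-\st q$ are interior to $I$. Then
\[(p-a)\wedge(b-a)>0>(q-a)\wedge(b-a).\]
The same inequalities hold for the images, so $(p'-q')\wedge(b'-a')>0$. By~\eqref{e:pencil}, both $p'-t'$ and $t'-q'$ lie in the convex cone $\psi^{-1}(I)$, and hence so does their sum. Thus $e'=\st\dir(p'-q')$ satisfies $\psi(e')\in I$ and $e'\wedge w'\ge0$. We conclude by~(C).
\end{proof}

\subsection{Models and difference sets}

We say that a set is \emph{omnidirectional at all scales} if it satisfies the definition for all $r>0$, rather than for $r\le1$. A \emph{model} over such a set $T$ is a set $G\subset\R^2\times\R^2$, with first projection $T$, such that for any $(a,a'),(b,b')\in G$,
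\[a\ne b\quad\Longrightarrow\quad a'\ne b'\ \text{ and }\ \psi(b'-a')=\dir(b-a).\]
Models are produced by the following normalization.

\begin{lemma}\label{l:norm}
Let $Y\subset\sR^2\times\sR^2$ be internal, and let $Y_0$ be the set of its elements with finite first coordinate. Assume that
\begin{itemize}
\item the shadow $T$ of the first projection of $Y$ is omnidirectional at all scales;
\item the second coordinate is not constant on $Y_0$;
\item $\psi(b'-a')\approx\dir(b-a)$ whenever $(a,a'),(b,b')\in Y_0$, $a\ne b$ and $a'\ne b'$.
\end{itemize}
Then, after a translation and a positive rescaling of the second coordinate, all elements of $Y_0$ are finite and $\sh Y$ is a model over $T$.
\end{lemma}
\begin{proof}
Pick $(a_i,a'_i)\in Y_0$, for $i=1,2,3$, such that the points $\st a_i$ are not collinear. Let $\Delta$ be the diameter of $\{a'_1,a'_2,a'_3\}$. For $(x,x')\in Y_0$, there are $i,j$ such that $\st x,\st a_i,\st a_j$ are not collinear. Since $\psi$ is continuous and odd, either $x'\in\{a'_i,a'_j\}$ or the angle $a'_ix'a'_j$ has an appreciable sine. By the law of sines, $|x'-a'_i|$ is at most a finite multiple of $\Delta$. In particular $\Delta>0$. We normalize so that $a'_1=0$ and $\Delta=1$, which makes all elements of $Y_0$ finite.

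It remains to exclude that $\sh Y$ contains $(a,a')$ and $(b,a')$ with $a\ne b$. Suppose that it does, and let $(c,c')\in\sh Y$ with $c$ off the line $ab$. Then $c'=a'$, since otherwise $\psi(c'-a')$ would be the direction of both $c-a$ and $c-b$. Fix one such $c$. Every point is off one of the lines $ab$, $bc$ and $ca$, so the same argument shows that the second coordinate is constant on $\sh Y$. This contradicts $\Delta=1$.
\end{proof}

Say that a closed set $T$ has \emph{defect} $\gamma$ if there is a constant $C$ such that, for all $x\in T$ and $w\in\R^2$, there are $a,b\in T$ within distance $C|w|$ of $x$ with $|b-a-w|\le\gamma|w|$. A set that is omnidirectional at all scales has some defect $\gamma<1$. Indeed, taking $\eps=\pi/3$ and $r=|w|/4$ gives a chord $v$ with $\lambda|w|/4\le|v|\le|w|/2$ and
\[|w-v|^2\le|w|^2-|w||v|+|v|^2\le(1-\lambda/8)|w|^2 .\]

\begin{lemma}\label{l:diff}
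If there is a model over a set of defect $\gamma<1$, then there is a model over a set $T^+$ of defect $\gamma^2$ such that $\dist(w,T^+)\le\gamma|w|$ for every $w\in\R^2$.
\end{lemma}
\begin{proof}
Let $G$ be a model over a set $T$ of defect $\gamma$, and fix an infinitesimal $\delta>0$. For $x\in T$, the shadow $T_x$ of $({}^*T-x)/\delta$ is omnidirectional at all scales and has defect $\gamma$. Apply Lemma~\ref{l:norm} to
\[\{((a-x)/\delta,\,a'):(a,a')\in{}^*G\}.\]
We obtain a model $G_x$ over $T_x$, in which second coordinates have been divided by some $\delta_x>0$. Put $D_x=G_x-G_x$. The idea is that two distinct points of $T$ allow us to compare their blow-ups in the direction that joins them.

\medskip\noindent\emph{Comparing two blow-ups.}
Let $x,y\in T$ be distinct and let $e=\dir(x-y)$. Let $(u,u')\in D_x$ and $(v,v')\in D_y$ satisfy $e\wedge(u-v)>0$. There are elements $(a_i,a'_i)$ and $(b_i,b'_i)$ of ${}^*G$, for $i=1,2$, with $a_i\approx x$, $b_i\approx y$ and
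\begin{align*}
a_2-a_1&=\delta(u+o(1)),& a'_2-a'_1&=\delta_x(u'+o(1)),\\
b_2-b_1&=\delta(v+o(1)),& b'_2-b'_1&=\delta_y(v'+o(1)).
\end{align*}
We have
\[(a_1-b_1)\wedge(a_2-b_2)=(a_1-b_1)\wedge\bigl((a_2-a_1)-(b_2-b_1)\bigr)>0 .\]
By~\eqref{e:mono}, the same inequality holds for the second coordinates. So $e'=\st\dir(a'_1-b'_1)$ satisfies $\psi(e')=e$ and
\begin{equation}\label{e:compare}
(e'+o(1))\wedge\bigl(\delta_x(u'+o(1))-\delta_y(v'+o(1))\bigr)>0 .
\end{equation}

This implies that $\delta_x/\delta_y$ is not infinitesimal. To see it, choose $v$, and then $u$, with $e\wedge u>e\wedge v>0$; this is possible because $T_x$ and $T_y$ are omnidirectional at all scales. If $\delta_x/\delta_y\approx0$, then~\eqref{e:compare} gives $e'\wedge v'\le0$, contrary to~\eqref{e:mono}. By symmetry, all the ratios $\delta_x/\delta_y$ are appreciable, so we may take all the $\delta_x$ equal. We have then shown that
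\begin{equation}\label{e:compare2}
e\wedge(u-v)>0\quad\Longrightarrow\quad e'\wedge(u'-v')\ge0\ \text{ for some unit vector $e'$ with }\psi(e')=e .
\end{equation}

\medskip\noindent\emph{Comparing a blow-up with itself.}
For rational open balls $U,V\subset\R^4$, let $S_{U,V}$ be the set of $x\in T$ such that $D_x$ meets both $U$ and $V$. By Baire's theorem, some $z\in T$ belongs to none of the sets $S_{U,V}$ that are nowhere dense in $T$.

Let $(u,u'),(v,v')\in D_z$, and let $e$ be any unit vector with $e\wedge(u-v)>0$. Take small rational balls $U\ni(u,u')$ and $V\ni(v,v')$. Since $z\in S_{U,V}$, property~(B) provides $x,y\in S_{U,V}$ with $\dir(x-y)$ as close to $e$ as we wish. Apply~\eqref{e:compare2} to an element of $D_x\cap U$ and an element of $D_y\cap V$, and let the balls shrink. In the limit we find a unit vector $e'$ with $\psi(e')=e$ and $e'\wedge(u'-v')\ge0$. By~(C), it follows that
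\[\psi(u'-v')=\dir(u-v)\qquad\text{whenever }u\ne v\text{ and }u'\ne v'.\]

The first projection of $D_z$ is $T_z-T_z$, which is a union of translates of $T_z$. Its closure $T^+$ is therefore omnidirectional at all scales, and Lemma~\ref{l:norm} applied to ${}^*D_z$ gives a model over $T^+$.

As $T_z$ has defect $\gamma$, we have $\dist(w,T^+)\le\gamma|w|$. Finally, let $p,q\in T_z$ and $w\in\R^2$. Approximate $w$ by a chord $b_1-a_1$ of $T_z$ near $p$, and the remainder by a chord $b_2-a_2$ near $q$. Then $a_1-b_2$ and $b_1-a_2$ are within $2C|w|$ of $p-q$, and their difference approximates $w$ within $\gamma^2|w|$. This property passes to the closure, so $T^+$ has defect $\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omni}]
Let $\eta>0$ be an infinitesimal such that every point of ${}^*E$ within distance $1$ of $\xi$ is within $\eta$ of $X$. Put $\delta=\sqrt\eta$ and
\[Y=\bigl\{((x-\xi)/\delta,\,x'):\ x\in X,\ \dist(x,{}^*E)\le\eta,\ |x-\xi|\le\sqrt\delta\,\bigr\}.\]
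The first projection of $Y$ has the same shadow as $({}^*E-\xi)/\delta$, and this shadow is omnidirectional at all scales. By Lemmas~\ref{l:chords} and~\ref{l:norm}, there is a model over it.

Iterating Lemma~\ref{l:diff}, we get models $G_k$ over sets $T_k$ such that $\dist(w,T_k)\to0$ for every $w\in\R^2$. Lemma~\ref{l:norm}, applied to $G_k$ for an infinite $k$, gives a model over the whole plane. Hence there is an injective map $h\colon\R^2\to\R^2$ with
\[\psi(h(b)-h(a))=\dir(b-a)\qquad\text{for all }a\ne b.\]

All but countably many directions have a single preimage under $\psi$. Choose three such directions, pairwise non-parallel; their preimages are then pairwise non-parallel too. Lines in each of these directions are mapped monotonically into lines in the corresponding direction. So, in suitable linear coordinates on the two planes, $h(x,y)=(f(x),g(y))$, where $f$ and $g$ are strictly monotone and $f(x)+g(y)$ depends only on $x+y$. By Cauchy's functional equation, $h$ is affine.

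If $L$ is its linear part, then $\psi(w')=\dir(L^{-1}w')$. Now~\eqref{e:pencil} says that $X/t$ is tight, as required.
\end{proof}

\subsection{Self-similar sets}

\begin{proof}[Proof of Corollary~\ref{c:ss}]
Assume~(b). Then the directions of the chords of $E$ are dense, so for each $\eps$ finitely many chords come within $\eps$ of every direction. Every ball of radius $r\le1$ centered on $E$ contains a subset of $E$ similar to $E$, with ratio at least a constant times $r$. Thus $E$ is omnidirectional, and Theorem~\ref{t:omni} gives~(a).

For the converse, let $\mu_0$ be the self-similar measure on $E$ with equal weights. We first check that it charges no line. If it does, consider the points of maximal mass if $\mu_0$ has atoms, and the lines of maximal mass otherwise. They form a finite family, which each similarity permutes because $\mu_0$ is the average of its images. Their union therefore contains $E$. A small copy of $E$, and hence $E$ itself, then lies in a line, a contradiction.

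Now suppose that $E$ lies in the graph of a Lipschitz function over the horizontal axis. Place a short, nearly horizontal arc $\Gamma$ of a parabola high above $E$, so that every line through two points of $E$ passes below $\Gamma$ and every line through two points of $\Gamma$ passes above $E$. For an atomless measure $\rho$ on $\Gamma$, the measure $\mu_\rho=(\mu_0+\rho)/2$ charges no line and its support contains $E$. The orientation of a triple that meets $\Gamma$ depends only on the left-to-right order of its points within $E$ and within $\Gamma$. So $\ell_{\mu_\rho}$ does not depend on $\rho$.

For a given measure, the set of numbers $s$ such that the points of local dimension $s$ have positive mass is countable, and it is a projective invariant. Taking for $\rho$ a Cantor measure, we can make this set contain any prescribed $s\in(0,1)$. The measures $\mu_\rho$ are therefore not all projectively equivalent, and~(a) fails.
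\end{proof}

\end{document}
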